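\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[The functional relation for the zeta-function of $G_2$]
{On the functional relation for the zeta-function of the root system of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional relation of Komori, Matsumoto and Tsumura
for the zeta-function of type $G_2$, in which five variables are positive integers
of any parity and the sixth is complex. The proof rests on one partial fraction
decomposition. The coefficients of the relation are Laurent coefficients of a single
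rational function, and the binomial theorem turns them into the original explicit
formula. A short proof of the accompanying reduction formula for arbitrary root
systems is also given.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, $\mathbb{N}=\{1,2,\ldots\}$ and $\mathbb{N}_0=\{0,1,\ldots\}$, and
$\mathbb{Z}$, $\mathbb{Q}$, $\mathbb{C}$ have their usual meanings. We write
$\zeta(s)$ for the Riemann zeta-function, so that $\zeta(0)=-1/2$, and put
$\phi(s)=(2^{1-s}-1)\zeta(s)$.

Zeta-functions of root systems are multi-variable versions of Witten
zeta-functions. The one of type $G_2$ is
\begin{equation}\label{G2}
\zeta_2(s_1,\ldots,s_6;G_2)=\sum_{m_1,m_2\geq 1}L_1^{-s_1}L_2^{-s_2}\cdots L_6^{-s_6},
\end{equation}
where
\[
(L_1,\ldots,L_6)=(m_1,\ m_2,\ m_1+m_2,\ m_1+2m_2,\ m_1+3m_2,\ 2m_1+3m_2).
\]
Komori, Matsumoto and Tsumura \cite[Theorem 6.1]{KM5} showed that a signed sum of six
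such functions, each with one complex and five positive integral arguments, can be
written explicitly in terms of $\zeta(s)$ and $\phi(s)$. This extends their result
for even integers \cite[Theorem 5.1]{KM4}, and gives evaluations such as
\begin{equation}\label{value}
\zeta_2(2,1,1,1,1,1;G_2)=\frac{1}{18}\zeta(2)\zeta(5)-\frac{109}{1296}\zeta(7).
\end{equation}

The proof in \cite{KM5} starts from an identity for double series of polylogarithm
type with two auxiliary variables. It then inserts the three missing linear forms one
at a time, by two lemmas on repeated integration of such series. A second approach
is the general theorem \cite[Theorem 2.3]{KMTP}, which gives relations of this kind
for all root systems in terms of generating functions of Bernoulli type. Its proof
depends on the theory of lattice sums of hyperplane arrangements \cite{KMTL}. More
elementary methods are known for type $A$ (see \cite{IM}) and for type $C_2$
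(see \cite{KMTO}, which uses partial fractions and also surveys the subject).
For $G_2$, partial fractions serve as a preliminary reduction in
\cite[Section 4]{KM5} and in the work on parity results \cite{Ok,KOT}.

In this paper we prove the relation directly. The signed sum is a sum over the
lattice points of a half-plane; this observation is due to Komori, Matsumoto and
Tsumura \cite{KM3,KM5}. On each row of the half-plane the summand is a rescaling of
one fixed rational function, whose poles are integers or half-integers. Such a
function can be summed over $\mathbb{Z}$ in closed form, and summing over the rows
finishes the proof. No auxiliary variables, integrals or Bernoulli polynomials are
needed.

The summation formula for rational functions is classical. It is usually proved by
integrating against $\pi\cot\pi z$, a method applied to Euler sums by Flajolet and
Salvy \cite{FS}; Szenes \cite{Sz} gave residue formulas for lattice sums of Witten
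type in any rank. Our contribution is to note that this formula already contains the
whole relation, and to derive the explicit expression of \cite{KM5} from it.

In Section \ref{sec-2} we reprove the other theorem of \cite{KM5}, a reduction
formula for arbitrary root systems. The later sections do not depend on it.
Section \ref{sec-3} contains two lemmas on rational functions. The functional
relation is proved in Section \ref{sec-4}, and in Section \ref{sec-5} its
coefficients are expanded into exactly the form given in \cite{KM5}. Special values
are discussed in Section \ref{sec-6}. Statements of \cite{KM5} are numbered as in
its arXiv version.

\section{A formula for arbitrary root systems}\label{sec-2}

Let $\Delta=\Delta_+\sqcup\Delta_-$ be a finite reduced root system in a Euclidean
space $V$, with simple roots $\alpha_i$ and Weyl group $W$. Let $P_{++}$ be the set
of strongly dominant weights. A weight $\lambda$ is called regular if
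$\langle\alpha^\vee,\lambda\rangle\neq0$ for all $\alpha\in\Delta$. The set of
regular weights is the disjoint union of the sets $wP_{++}$ $(w\in W)$.

Let $\mathbf{y}\in V$ and $\mathbf{s}=(s_\alpha)_{\alpha\in\Delta_+}$ with
$\Re s_\alpha>1$. For $w\in\mathrm{Aut}(\Delta)$ put
$\Delta_w=\Delta_+\cap w^{-1}\Delta_-$ and $(w\mathbf{s})_\alpha=s_{w^{-1}\alpha}$,
where $s_{-\alpha}=s_\alpha$. For regular $\lambda$ put
\[
h(\lambda)=e^{2\pi\sqrt{-1}\langle\mathbf{y},\lambda\rangle}
\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,\lambda\rangle^{-s_\alpha},
\]
with a fixed choice of $\log(-1)$. The zeta-function
$\zeta(\mathbf{s},\mathbf{y};\Delta)$ is the sum of $h$ over $P_{++}$. For a set $I$
of indices, $S(\mathbf{s},\mathbf{y};I;\Delta)$ is the sum of $h$ over the regular
weights with $\langle\alpha_i^\vee,\lambda\rangle>0$ for all $i\in I$. Both series
converge absolutely. Finally put
\begin{gather*}
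W^I=\{w\in W\mid w^{-1}\alpha_i\in\Delta_+\text{ for all }i\in I\},\\
T(w)=\Bigl(\prod_{\alpha\in\Delta_{w^{-1}}}(-1)^{-s_\alpha}\Bigr)
\zeta(w^{-1}\mathbf{s},w^{-1}\mathbf{y};\Delta)\qquad(w\in W).
\end{gather*}

\begin{theorem}[{\cite[Theorem 2.1]{KM5}}]\label{T-red}
Let $w_1\in\mathrm{Aut}(\Delta)$ fix $\mathbf{s}$ and $\mathbf{y}$. Suppose that the
$s_\alpha$ with $\alpha\in\Delta_{w_1^{-1}}$ are integers whose sum is odd. Then
\[
S(\mathbf{s},\mathbf{y};I;\Delta)=\frac12\Bigl(\sum_{w\in W^I\setminus w_1W^I}T(w)
+\sum_{w\in W^I\setminus w_1^{-1}W^I}T(w)\Bigr).
\]
In particular, if $w_1W^I=w_1^{-1}W^I$, this equals
$\sum_{w\in W^I\setminus w_1W^I}T(w)$.
\end{theorem}

\begin{proof}
For $w\in W$ we have
$\langle\alpha^\vee,w\lambda\rangle=\langle(w^{-1}\alpha)^\vee,\lambda\rangle$.
As $\alpha$ runs over $\Delta_+$, so does $w^{-1}\alpha$ up to sign, and the sign is
negative exactly when $\alpha\in\Delta_{w^{-1}}$. Hence
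$T(w)=\sum_{\lambda\in P_{++}}h(w\lambda)$, and therefore
\[
S(\mathbf{s},\mathbf{y};I;\Delta)=\sum_{w\in W^I}T(w).
\]
If $w_1\notin W$, then $w_1^{\pm1}W^I$ does not meet $W^I$, and we are done.
If $w_1\in W$, the same substitution and the hypotheses give
$h(w_1\lambda)=-h(\lambda)$ for all regular $\lambda$, so $T(w_1w)=-T(w)$.
Now $w\mapsto w_1w$ maps $W^I\cap w_1^{-1}W^I$ bijectively onto $W^I\cap w_1W^I$.
The sums of $T$ over these two sets thus add up to zero. Subtracting them from
$2\sum_{w\in W^I}T(w)$ gives the assertion.
\end{proof}

\section{Two lemmas}\label{sec-3}

For a rational function $F(z)$, let $c_x(n;F)$ be the coefficient of $(z+x)^{-n}$ in
its Laurent expansion at $z=-x$. If $F$ vanishes at infinity and its poles are the
points $-x$ $(x\in X)$, its partial fraction decomposition is
\begin{equation}\label{pf}
F(z)=\sum_{x\in X}\sum_{n\geq1}c_x(n;F)(z+x)^{-n}.
\end{equation}
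For $x\in\frac12\mathbb{Z}$ and $k\in\mathbb{N}_0$, put $\theta_k(x)=1$ if
$x\in\mathbb{Z}$, and $\theta_k(x)=4^k-1$ otherwise.

\begin{lemma}\label{L-sum}
Suppose that $F(z)=O(z^{-2})$ at infinity and $X\subset\frac12\mathbb{Z}$. Then
\begin{equation}\label{sum}
\sum_{l\in\mathbb{Z},\ -l\notin X}F(l)
=2\sum_{x\in X}\sum_{k\geq0}\theta_k(x)\,\zeta(2k)\,c_x(2k;F).
\end{equation}
\end{lemma}

\begin{proof}
We add up the constant terms of the Laurent expansions at all integers, poles
included. That is, we put
\[
\Lambda(G)=\lim_{N\to\infty}\sum_{|l|\leq N}c_{-l}(0;G),
\]
which is linear in $G$. For $G=(z+x)^{-n}$ with $n\geq1$, the constant term at the
pole is $0$, so we are summing $t^{-n}$ over the non-zero $t\in x+\mathbb{Z}$ with
$|t-x|\leq N$. Replacing this range by $|t|\leq N$ changes the sum by $O(1/N)$.
Since $x+\mathbb{Z}$ is symmetric about $0$, we get $\Lambda(G)=0$ for odd $n$, and
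$\Lambda(G)=2\theta_k(x)\zeta(2k)$ for $n=2k$. By \eqref{pf}, $\Lambda(F)$ is
therefore the part $k\geq1$ of the right-hand side of \eqref{sum}.

By definition, the left-hand side of \eqref{sum} is
$\Lambda(F)-\sum_{x\in X\cap\mathbb{Z}}c_x(0;F)$. Since $2\zeta(0)=-1$, the second
term is the part $k=0$ of the right-hand side.
\end{proof}

The next lemma is used only in Section \ref{sec-5}.

\begin{lemma}\label{L-mult}
Let $F$ be as in \eqref{pf}, with a pole of order $M_x$ at $-x$. Let $y\notin X$,
$N\in\mathbb{N}$ and $F^*(z)=F(z)(z+y)^{-N}$. Then
\begin{align}
c_x(n;F^*)&=\sum_{\nu=0}^{M_x-n}\binom{\nu+N-1}{\nu}
\frac{(-1)^\nu c_x(n+\nu;F)}{(y-x)^{N+\nu}}\qquad(x\in X,\ n\geq0),\label{old}\\
c_y(n;F^*)&=-\sum_{x\in X}\sum_{\nu=0}^{M_x-1}\binom{\nu+N-n}{\nu}
\frac{(-1)^\nu c_x(1+\nu;F)}{(y-x)^{N-n+\nu+1}}\qquad(0\leq n\leq N).\label{new}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{old}, multiply the Laurent series of $F$ by the binomial series of
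$(z+y)^{-N}$ in powers of $z+x$. For \eqref{new}, insert
\[
(z+x)^{-\nu-1}=(-1)^{\nu+1}\sum_{i\geq0}\binom{\nu+i}{\nu}
\frac{(z+y)^i}{(y-x)^{\nu+i+1}}
\]
into \eqref{pf} and take the coefficient of $(z+y)^{N-n}$.
\end{proof}

\section{The functional relation}\label{sec-4}

From now on fix $p,q,r,u,v\in\mathbb{N}$, and omit $G_2$ from the notation
\eqref{G2}. The signed sum in question, which corresponds to $I=\{2\}$, is
\begin{equation}\label{def-S}
\begin{split}
S(s)={}&\zeta_2(p,s,q,r,u,v)+(-1)^p\zeta_2(p,q,s,r,v,u)\\
&+(-1)^{p+q}\zeta_2(v,q,r,s,p,u)+(-1)^{p+q+v}\zeta_2(v,r,q,s,u,p)\\
&+(-1)^{p+q+r+v}\zeta_2(u,r,s,q,v,p)+(-1)^{p+q+r+u+v}\zeta_2(u,s,r,q,p,v).
\end{split}
\end{equation}
For $\Re s\geq0$ these six series converge absolutely. Indeed, at least three of
$L_3,\ldots,L_6$ carry a positive integral exponent, so each term is at most
$(m_1+m_2)^{-3}$ in modulus.

For other $s$ they are defined by continuation. It is known \cite[Theorem 3.1]{KM4}
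that \eqref{G2} continues meromorphically to $\mathbb{C}^6$, with singularities
contained in the hyperplanes $s_i+s_3+s_4+s_5+s_6=1-l$ $(i=1,2;\ l\in\mathbb{N}_0)$
and $s_1+\cdots+s_6=2$. None of these contains a point of $\mathbb{N}^6$, so each
term of \eqref{def-S} is meromorphic in $s$. We quote this only to give a meaning to
$S(s)$ for $\Re s<0$.

Put
\[
R(z)=\frac{1}{z^p(z+1)^q(z+2)^r(z+3)^u(2z+3)^v},\qquad c_x(n)=c_x(n;R)\in\mathbb{Q},
\]
and let $K=p+q+r+u+v$, $t_k=s+K-2k$ and
\[
Z_k=2^{-2k}\{\zeta(t_k)+\phi(t_k)\}+(1-2^{-2k})\{\zeta(t_k)-\phi(t_k)\}.
\]

\begin{theorem}\label{T-main}
As meromorphic functions of $s\in\mathbb{C}$,
\begin{equation}\label{main}
S(s)=\sum_{k\geq0}\zeta(2k)\Bigl\{2\sum_{x=0}^{3}c_x(2k)\,\zeta(t_k)
+4^kc_{3/2}(2k)\,Z_k\Bigr\}.
\end{equation}
Only the terms with $2k\leq\max(p,q,r,u,v)$ can be non-zero.
\end{theorem}

\begin{proof}
By the identity theorem we may assume $\Re s>0$. First we show that
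\begin{equation}\label{half}
S(s)=\sum_{m\geq1}\sideset{}{'}\sum_{l\in\mathbb{Z}}
\frac{1}{l^pm^s(l+m)^q(l+2m)^r(l+3m)^u(2l+3m)^v},
\end{equation}
where the prime excludes the terms with zero denominator. The remaining pairs
$(l,m)$ fall into six ranges. Each row below is a unimodular change of variables
$(m_1,m_2)\mapsto(l,m)$ which maps $\mathbb{N}^2$ onto one range.
\[
\begin{array}{c|rrrrrr}
\text{range}&l&m&l+m&l+2m&l+3m&2l+3m\\ \hline
0<l&L_1&L_2&L_3&L_4&L_5&L_6\\
-m<l<0&-L_1&L_3&L_2&L_4&L_6&L_5\\
-3m/2<l<-m&-L_5&L_4&-L_2&L_3&L_6&L_1\\
-2m<l<-3m/2&-L_6&L_4&-L_3&L_2&L_5&-L_1\\
-3m<l<-2m&-L_6&L_3&-L_4&-L_2&L_1&-L_5\\
l<-3m&-L_5&L_2&-L_4&-L_3&-L_1&-L_6
\end{array}
\]
The rows give the six terms of \eqref{def-S} in order. This proves \eqref{half}.

The summand in \eqref{half} is $m^{-s-K}R(l/m)$. The function $F(z)=R(z/m)$ has its
poles at $-mx$ with $x\in\{0,1,2,3,3/2\}$, and $c_{mx}(n;F)=m^nc_x(n)$.
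Applying Lemma \ref{L-sum} to the sum over $l$, we obtain
\[
S(s)=2\sum_{k\geq0}\zeta(2k)\sum_{x}c_x(2k)\sum_{m\geq1}\frac{\theta_k(mx)}{m^{t_k}}.
\]
Here $2k\leq\max(p,q,r,u,v)\leq K-4$, so the last series converges. For $x=0,1,2,3$
it is $\zeta(t_k)$. For $x=3/2$, separating even and odd $m$, it is
\[
\frac{\zeta(t_k)+\phi(t_k)}{2}+(4^k-1)\frac{\zeta(t_k)-\phi(t_k)}{2}
=\frac{4^k}{2}Z_k.\qedhere
\]
\end{proof}

\section{The explicit form of the coefficients}\label{sec-5}

We now expand the coefficients in \eqref{main}. The result is the relation in its
original form.

\begin{theorem}[{\cite[Theorem 6.1]{KM5}}]\label{T-exp}
For all $p,q,r,u,v\in\mathbb{N}$, and all $s\in\mathbb{C}$ apart from singularities,
\[
S(s)+I_1+\cdots+I_8=0,\qquad I_j=A_j+B_{1j}+B_{2j},
\]
where $A_j$, $B_{1j}$, $B_{2j}$ are given below.
\end{theorem}

For $1\leq j\leq8$, $n\in\mathbb{N}_0$ and a quantity $f$ depending on $\rho$ and
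$\omega$, put
\begin{multline*}
\Sigma_j(n;f)=(-1)^p\sum_{\rho=0}^{a_3-a_4}\ \sum_{\omega=0}^{a_6-a_7}
\binom{\rho+u-a_5}{\rho}\binom{\omega+r-a_8}{\omega}\\
\times\binom{p+q-1-\omega-a_7}{a_9-1}f,
\end{multline*}
with the parameters
\begin{equation}\label{tab-a}
\begin{array}{c|cccccccc}
j&a_2&a_3&a_4&a_5&a_6&a_7&a_8&a_9\\ \hline
1&p&p&n&1&p&n+\rho&1&q\\
2&u&p&1&n&p&1+\rho&1&q\\
3&q&q&n&1&q&n+\rho&1&p\\
4&u&q&1&n&q&1+\rho&1&p\\
5&r&r&n&1&p&1&n+\rho&q\\
6&u&r&1&n&p&1&1+\rho&q\\
7&r&r&n&1&q&1&n+\rho&p\\
8&u&r&1&n&q&1&1+\rho&p
\end{array}
\end{equation}
Then
\begin{align*}
A_j&=2\sum_{k=0}^{[a_2/2]}\zeta(2k)\zeta(t_k)
\sum_{\sigma=0}^{a_2-2k}\binom{\sigma+v-1}{\sigma}\Sigma_j(2k+\sigma;f_j),\\
B_{1j}&=2\sum_{k=0}^{[v/2]}2^{-2k}\zeta(2k)\{\zeta(t_k)+\phi(t_k)\}D_j(k),\\
B_{2j}&=2\sum_{k=0}^{[(v+1)/2]}(1-2^{-2k})\zeta(2k)\{\zeta(t_k)-\phi(t_k)\}D_j(k),\\
D_j(k)&=\sum_{\sigma=0}^{a_2-1}\binom{\sigma+v-2k}{\sigma}\Sigma_j(1+\sigma;g_j).
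\end{align*}
Here $\binom{-1}{0}=1$, and $f_j$, $g_j$ are as follows.
{\small
\begin{equation}\label{tab-f}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
j&f_j&g_j\\ \hline
1&-2^{\sigma-r-\omega}3^{-u-v-\sigma-\rho}
 &-2^{\sigma-r-\omega}3^{-u-v+2k-\sigma-\rho-1}\\
2&(-1)^{v+1}2^{\sigma-r-\omega}3^{-u-v+2k-\rho-1}
 &(-1)^{v+1}2^{\sigma-r-\omega}3^{-u-v+2k-\rho-1}\\
3&(-1)^{1+\sigma+\rho+\omega}2^{\sigma-u-\rho}
 &(-1)^{\sigma+\rho+\omega}2^{\sigma-u-\rho}\\
4&(-1)^{v+\rho+\omega}2^{-u+2k+2\sigma-\rho-1}3^{-v-\sigma}
 &(-1)^{v+\rho+\omega}2^{-u+2\sigma-\rho}3^{-v+2k-\sigma-1}\\
5&(-1)^{v+1+\rho}2^{-r+2k+2\sigma+\rho-\omega-1}
 &(-1)^{v+1+\rho}2^{-r+2\sigma+\rho-\omega}\\
6&(-1)^{v+\rho}2^{-r+\sigma+\rho-\omega}3^{-v-\sigma}
 &(-1)^{v+\rho}2^{-r+\sigma+\rho-\omega}3^{-v+2k-\sigma-1}\\
7&(-1)^{v+\rho+\omega}2^{\sigma}
 &(-1)^{v+\rho+\omega}2^{\sigma}\\
8&(-1)^{v+1+\rho+\omega}2^{\sigma}3^{-v-\sigma}
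 &(-1)^{v+1+\rho+\omega}2^{\sigma}3^{-v+2k-\sigma-1}
\end{array}
\end{equation}}

\begin{remark}
These are the $A_j$, $B_{1j}$, $B_{2j}$ of \cite{KM5}, term by term. In the notation
used there, $f_j=(-1)^{a_1+a_{10}}2^{a_{11}}3^{a_{12}}$ and
$g_j=(-1)^{b_1+a_{10}}2^{b_{11}}3^{b_{12}}$. For $l=4,5,7,8$, the parameters called
$a_l$ and $b_l$ there are the entries of \eqref{tab-a} at $n=2k+\sigma$ and
$n=1+\sigma$, respectively.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T-exp}]
Put
\[
R_1=z^{-p}(z+1)^{-q},\qquad R_2=R_1\cdot(z+2)^{-r},\qquad R_3=R_2\cdot(z+3)^{-u},
\]
and $(M_0,M_1,M_2,M_3)=(p,q,r,u)$. By the binomial theorem,
\begin{equation}\label{base}
\begin{aligned}
c_0(n;R_1)&=(-1)^{p+n}\binom{p+q-1-n}{q-1}&&(0\leq n\leq p),\\
c_1(n;R_1)&=(-1)^{p}\binom{p+q-1-n}{p-1}&&(0\leq n\leq q).
\end{aligned}
\end{equation}

Let $x_3\in\{0,1,2,3\}$ and $0\leq n\leq M_{x_3}$. Lemma \ref{L-mult} writes
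$c_{x_3}(n;R_3)$ as a sum of terms
\[
\pm\binom{\rho+u-a_5}{\rho}
\frac{(-1)^\rho c_{x_2}(a_4+\rho;R_2)}{(3-x_2)^{u-a_5+\rho+1}}
\qquad(0\leq\rho\leq M_{x_2}-a_4).
\]
If $x_3\neq3$, then $x_2=x_3$ and $(\pm,a_4,a_5)=(+,n,1)$. If $x_3=3$, then $x_2$
runs over $0,1,2$ and $(\pm,a_4,a_5)=(-,1,n)$. In the same way,
$c_{x_2}(a_4+\rho;R_2)$ is a sum of terms
\[
\pm\binom{\omega+r-a_8}{\omega}
\frac{(-1)^\omega c_{x_1}(a_7+\omega;R_1)}{(2-x_1)^{r-a_8+\omega+1}}
\qquad(0\leq\omega\leq M_{x_1}-a_7).
\]
If $x_2\neq2$, then $x_1=x_2$ and $(\pm,a_7,a_8)=(+,a_4+\rho,1)$. If $x_2=2$, then
$x_1$ runs over $0,1$ and $(\pm,a_7,a_8)=(-,1,a_4+\rho)$.

Thus there are eight possible triples $(x_1,x_2,x_3)$. We number them as in the
table below. The parameters just found are then those of \eqref{tab-a}, with
$(a_6,a_3,a_2)=(M_{x_1},M_{x_2},M_{x_3})$. Inserting \eqref{base}, and collecting the
signs and powers into a factor $\kappa_j(n)$, we get
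\begin{equation}\label{R3}
c_x(n;R_3)=\sum_{j:\ x_3=x}\Sigma_j(n;\kappa_j(n))\qquad(0\leq n\leq M_x),
\end{equation}
where
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l||c|c|l}
j&(x_1,x_2,x_3)&\kappa_j(n)&j&(x_1,x_2,x_3)&\kappa_j(n)\\ \hline
1&(0,0,0)&(-1)^n2^{-r-\omega}3^{-u-\rho}
&5&(0,2,2)&(-1)^\rho2^{-r+n+\rho-\omega-1}\\
2&(0,0,3)&2^{-r-\omega}3^{-u+n-\rho-1}
&6&(0,2,3)&(-1)^{1+\rho}2^{-r+\rho-\omega}\\
3&(1,1,1)&(-1)^{\rho+\omega}2^{-u-\rho}
&7&(1,2,2)&(-1)^{1+\rho+\omega}\\
4&(1,1,3)&(-1)^{1+\rho+\omega}2^{-u+n-\rho-1}
&8&(1,2,3)&(-1)^{\rho+\omega}
\end{array}
\]
Comparing this table with \eqref{tab-f}, we see that in every row
\begin{equation}\label{fg}
f_j=-\frac{(-2)^\sigma\kappa_j(2k+\sigma)}{(3-2x_3)^{v+\sigma}},\qquad
g_j=\frac{(-2)^\sigma\kappa_j(1+\sigma)}{(3-2x_3)^{v-2k+\sigma+1}}.
\end{equation}

Finally, apply Lemma \ref{L-mult} to $R=2^{-v}R_3\cdot(z+3/2)^{-v}$. It gives
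\begin{align*}
c_x(2k)&=\sum_{\sigma=0}^{M_x-2k}\binom{\sigma+v-1}{\sigma}
\frac{(-2)^\sigma c_x(2k+\sigma;R_3)}{(3-2x)^{v+\sigma}}\qquad(x=0,1,2,3),\\
4^kc_{3/2}(2k)&=-2\sum_{x=0}^3\sum_{\sigma=0}^{M_x-1}\binom{\sigma+v-2k}{\sigma}
\frac{(-2)^\sigma c_x(1+\sigma;R_3)}{(3-2x)^{v-2k+\sigma+1}}\qquad(2k\leq v).
\end{align*}
By \eqref{R3} and \eqref{fg}, these two formulas yield
\begin{gather*}
\sum_{j=1}^8A_j=-2\sum_{k\geq0}\zeta(2k)\zeta(t_k)\sum_{x=0}^3c_x(2k),\\
2\sum_{j=1}^8D_j(k)=-4^kc_{3/2}(2k)\qquad(2k\leq v).
\end{gather*}
For odd $v$, the sums $B_{2j}$ also contain a term with $2k=v+1$. There only
$\sigma=0$ contributes, so $\sum_jD_j(k)=\sum_xc_x(1;R_3)$. This is $0$ by
\eqref{pf}, because $R_3=O(z^{-2})$. Hence
\[
\sum_{j=1}^8(B_{1j}+B_{2j})=-\sum_{k\geq0}\zeta(2k)\,4^kc_{3/2}(2k)\,Z_k,
\]
and Theorem \ref{T-main} gives $I_1+\cdots+I_8=-S(s)$.
\end{proof}

\section{Special values}\label{sec-6}

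The evaluations in \cite[Section 6]{KM5} need only Theorem \ref{T-main}.

\begin{corollary}[{\cite[Corollary 6.3]{KM5}}]
For $a,b,c,d\in\mathbb{N}$, the value $\zeta_2(2a,b,b,2c-1,d,d)$ is a polynomial in
$\zeta(2),\zeta(3),\ldots$ with rational coefficients.
\end{corollary}

\begin{proof}
Take $(p,q,r,u,v)=(2a,b,2c-1,d,d)$ and $s=b$ in \eqref{def-S}. The third term cancels
the sixth, the fourth cancels the fifth, and the first two are equal. So
$S(b)=2\zeta_2(2a,b,b,2c-1,d,d)$. By \eqref{main}, this is a rational linear
combination of the products $\zeta(2k)\zeta(b+K-2k)$.
\end{proof}

\begin{example}
Let $(p,q,r,u,v)=(2,1,1,1,1)$. The only double pole of $R$ is at $0$, and
$c_0(2)=1/18$. The constant terms are
\[
c_0(0)=\frac{145}{648},\quad c_1(0)=-\frac34,\quad c_2(0)=\frac34,\quad
c_3(0)=-\frac{17}{324},\quad c_{3/2}(0)=-\frac{32}{81}.
\]
Since $Z_0=2^{-s-5}\zeta(s+6)$, Theorem \ref{T-main} gives
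\[
S(s)=\frac19\zeta(2)\zeta(s+4)-\frac{111-2^{2-s}}{648}\zeta(s+6).
\]
At $s=1$ we recover \eqref{value}. In the first formula of \cite[Example 6.4]{KM5}
the last fraction is printed as $109/648$, which is its value at $s=1$ only. This
does not affect the theorem or the evaluation \eqref{value}.
\end{example}

\end{document}
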